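\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
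\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\crr}{cr}

\begin{document}

\title{Universality and invariants for matroid isomorphism games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corey, Schmidt, and Wack introduced a nonlocal game on the nonbases of two matroids, and found nonisomorphic matroids for which it has a perfect quantum strategy. We ask what such quantum isomorphic matroids have in common. Their realization spaces can be completely unrelated: any finite list of affine schemes of finite type over $\Z$ occurs, up to stable equivalence, as the realization spaces of pairwise quantum isomorphic matroids of rank $3$. Moreover, it is undecidable whether a given matroid is quantum isomorphic to a realizable one. In contrast, quantum isomorphic matroids have isomorphic truncations and the same restrictions to hyperplanes, so they agree on the Tutte polynomial and on every valuative invariant. Finally, a matroid of rank greater than $3q+1$ that is realizable over $\F_q$ is determined by its quantum isomorphism class.
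\end{abstract}

\maketitle

\section{Introduction}

Whitney introduced matroids in 1935 as a combinatorial model of linear dependence \cite{Whitney}, and the theory has since grown in a geometric and an enumerative direction. On the geometric side one studies the vector configurations that realize a given matroid. On the enumerative side one studies the Tutte polynomial and its many relatives. This paper determines how realization spaces and valuative invariants behave under quantum isomorphism.

Corey, Schmidt, and Wack \cite{CSW} defined quantum isomorphism of matroids through nonlocal games, building on the graph isomorphism game of \cite{AMR} and the quantum automorphism groups of \cite{CJSWW}. They have one game for each way of describing a matroid by a family of sets. We work throughout with the game on nonbases, which is the one in which they found a quantum advantage. A \emph{pointed nonbasis} is a nonbasis with a chosen element. Two players who cannot communicate each receive a pointed nonbasis of $M$, and each must name a pointed nonbasis of $N$. Their sets must coincide exactly when the sets in their questions do, and likewise for the chosen elements. In the full game, questions may come from either matroid. Classical players can be sure of winning only if $M$ and $N$ are isomorphic. We call $M$ and $N$ \emph{quantum isomorphic} if there is a perfect quantum commuting strategy. An algebraic form of this definition is recalled in \S\ref{sec:game}.

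The main example of \cite{CSW} is a pair of nonisomorphic, quantum isomorphic matroids on $18$ elements. A computer calculation there shows that the two share their Tutte polynomial and several other invariants. For general pairs, the rank, the number of elements, and the number of nonbases are shown to agree. This leaves the basic question of which properties of a matroid survive quantum isomorphism.

Our main result is that the geometry does not survive at all. Denote by $\cR(M)$ the realization space of $M$, viewed as a scheme over $\Z$. We call a scheme a \emph{stable extension} of $X$ if it is an open subscheme of some $X\times\A^m$ and maps onto $X$. Mn\"ev's universality theorem \cite{Mnev}, in the form due to Lafforgue \cite{Lafforgue} and Lee and Vakil \cite{LeeVakil}, says that every affine scheme of finite type over $\Z$ has a stable extension of the form $\cR(M)$. We show that this universality already holds within quantum isomorphism classes.

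\begin{customthm}{A}[cf.\ Theorem \ref{thm:universality}]\label{thm:A}
Let $X_1,\ldots,X_k$ be affine schemes of finite type over $\Z$. There are pairwise quantum isomorphic simple matroids $M_1,\ldots,M_k$ of rank $3$ such that $\cR(M_i)$ is a stable extension of $X_i$ for each $i$. Two shared pairs of maximally entangled qubits suffice to win each of the games.
\end{customthm}

For example, a matroid that is realizable over every infinite field can be quantum isomorphic to one that is realizable over no field. The characteristic sets of two quantum isomorphic matroids can be prescribed independently, and so can the singularities of their realization spaces.

The proof combines two known ideas. One is von Staudt's encoding of arithmetic by incidences of points and lines. The other is the twisting of a structure by a linear system over $\F_2$, which goes back to Cai, F\"urer, and Immerman \cite{CFI} and was used for quantum isomorphisms in \cite{AMR,CSW}. The obstacle to combining them is that von Staudt's method puts all variables on one line, whereas collinear elements are measured by commuting projections (Lemma \ref{lem:commute}). In \S\ref{sec:systems} we therefore prove a local form of Mn\"ev's theorem, in which each variable has its own line and each equation meets only the lines of its arguments and one fixed line. This construction carries quantum isomorphisms of polynomial systems to quantum isomorphisms of matroids.

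Realizability over $\C$ can be decided by elimination theory. Our construction shows that the corresponding question about a quantum isomorphism class cannot be decided.

\begin{customthm}{B}[cf.\ Theorem \ref{thm:undecidable}]\label{thm:B}
Fix an infinite field $K$. No algorithm decides whether a given matroid of rank $3$ is quantum isomorphic to a matroid that is realizable over $K$.
\end{customthm}

We reduce from Slofstra's undecidability theorem for linear system games \cite{Slofstra}. A related result, proved by different means, is the undecidability of multilinear representability, due to K\"uhne and Yashfe \cite{KuhneYashfe}.

On the enumerative side the answer is the opposite. In \S\ref{sec:invariants} we show that an irreducible quantum isomorphism acts as an ordinary bijection on the dependent sets of size one less than the rank. This has strong consequences in every rank.

\begin{customthm}{C}[cf.\ Theorems \ref{thm:truncation} and \ref{thm:valuative}]\label{thm:C}
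Let $M$ and $N$ be quantum isomorphic. Then their truncations are isomorphic, and there is a bijection $H\mapsto H'$ between their hyperplanes with $M|H\cong N|H'$. Consequently, $M$ and $N$ agree on every valuative invariant.
\end{customthm}

Valuative invariants include the Tutte polynomial, the Kazhdan--Lusztig polynomial, the Ehrhart polynomial of the base polytope, and the Hilbert series of the Chow ring; see \cite{FerroniSchroter}. Thus the equality of Tutte polynomials observed in \cite{CSW} holds for all quantum isomorphic pairs. The same analysis shows that over a fixed finite field, the behavior in Theorem \ref{thm:A} is confined to bounded rank.

\begin{customthm}{D}[cf.\ Theorem \ref{thm:finite}]\label{thm:D}
If $M$ is realizable over $\F_q$ and has rank greater than $3q+1$, then every matroid that is quantum isomorphic to $M$ is isomorphic to $M$.
\end{customthm}

\section{Matroids and quantum isomorphisms}

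In this section we fix notation, define realization spaces, and extract two magic unitaries from a perfect strategy. Our matroid terminology follows \cite{Oxley}.

\subsection{Matroid basics}
Let $M$ be a matroid of rank $r$ with ground set $E(M)$. We write $\NB(M)$ for its set of \emph{nonbases}, that is, dependent $r$-element sets. The \emph{truncation} of $M$ is the matroid of rank $r-1$ whose bases are the independent $(r-1)$-element sets of $M$. We abbreviate $A\cup\{p\}$ and $A\setminus\{p\}$ by $A+p$ and $A-p$.

A simple matroid of rank $3$ can be specified by its \emph{long lines}. These are proper subsets of the ground set with at least three elements, any two of which share at most one element. The nonbases are the triples contained in a long line.

\subsection{Realization spaces}
All rings in which we realize matroids are commutative. The \emph{realization space} $\cR(M)$ is the affine scheme whose points over a ring $B$ are the families $(\xi_e)_{e\in E(M)}$ of vectors in $B^r$ whose determinant is zero on each nonbasis and a unit on each basis. One often divides by changes of coordinates and by rescalings of the vectors. For the matroids constructed below, $\cR(M)$ is the product of that quotient with $\mathrm{GL}_3$ and a torus, so the choice does not affect stable equivalence.

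\begin{definition}
A scheme $Y$ is a \emph{stable extension} of $X$ if there is an open immersion $Y\to X\times\A^m$ whose composite with the projection to $X$ is surjective.
\end{definition}

This relation is transitive. The map $Y\to X$ is smooth, and $Y(K)\to X(K)$ is surjective for every infinite field $K$.

\begin{lemma}\label{lem:join}
Let $M$ be simple of rank $3$, and let $\{x,y\}$ be a flat of $M$ with two elements. Extend $M$ to $M'$ by an element $m$ whose only nonbasis is $\{x,y,m\}$. Then $\cR(M')$ is a stable extension of $\cR(M)$.
\end{lemma}

\begin{proof}
In a realization of $M'$ over $B$, the vectors $\xi_x,\xi_y$ are part of a basis of $B^3$. Hence $\xi_m=a\xi_x+b\xi_y$ for unique $a,b\in B$, and $\cR(M')$ is open in $\cR(M)\times\A^2$. In a realization of $M$ over an algebraically closed field, no other pair spans the line through $\xi_x$ and $\xi_y$. A general point of this line therefore gives a realization of $M'$.
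\end{proof}

\subsection{Reminders on the nonbasis game}\label{sec:game}
As in \cite{CSW}, the game is played only on nonempty matroids in which every element lies in a nonbasis. Let $\NB_\bullet(M)$ be the set of pairs $(A,p)$ with $p\in A\in\NB(M)$.

A \emph{magic unitary} is a matrix of projections in a nonzero unital $C^*$-algebra such that each row and each column sums to $1$. Distinct entries in one row or column are orthogonal. Summing all entries in two ways shows that the matrix is square. A \emph{quantum isomorphism} from $M$ to $N$ is a magic unitary $F$ indexed by $\NB_\bullet(M)\times\NB_\bullet(N)$ such that
\begin{equation}\label{eq:qiso}
F_{(A,p),(X,x)}F_{(B,q),(Y,y)}\neq0
\quad\Longrightarrow\quad
(A=B\Leftrightarrow X=Y)\ \text{ and }\ (p=q\Leftrightarrow x=y).
\end{equation}
By \cite[Thm.~3.10]{CSW}, the matroids $M$ and $N$ are quantum isomorphic if and only if such an $F$ exists in a $C^*$-algebra with a faithful tracial state. If the entries are $d\times d$ matrices, the players can use a maximally entangled state in $\C^d\otimes\C^d$.

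The matrix $w$ in the next lemma, and the equalities of rank and size, already appear in \cite[\S\S5--6]{CSW}.

\begin{lemma}\label{lem:vw}
Let $F$ be a quantum isomorphism from $M$ to $N$. There are magic unitaries $w$ on $E(M)\times E(N)$ and $v$ on $\NB(M)\times\NB(N)$ such that, whenever $p\in A$ and $x\in X$,
\begin{align*}
w_{px}&=\sum_{Y\ni x}F_{(A,p),(Y,x)}=\sum_{B\ni p}F_{(B,p),(X,x)},&
v_{AX}&=\sum_{y\in X}F_{(A,p),(X,y)}=\sum_{q\in A}F_{(A,q),(X,x)}.
\end{align*}
The matroids have the same size and rank. If $p\in A$ or $x\in X$, then
\begin{equation}\label{eq:vw}
v_{AX}w_{px}=w_{px}v_{AX}=
\begin{cases}
F_{(A,p),(X,x)}&\text{if $p\in A$ and $x\in X$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Group the pointed nonbases of both matroids by their chosen element, or group them by their set. Let $I$ and $J$ be classes for $M$ and $N$, respectively, and fix $i\in I$ and $j\in J$. Put $R=\sum_{j'\in J}F_{ij'}$ and $S=\sum_{i'\in I}F_{i'j}$. By \eqref{eq:qiso}, the product $F_{ij'}F_{i'j}$ vanishes if exactly one of $i'\in I$ and $j'\in J$ holds. Multiplying $R$ by the full column $j$, and $S$ by the full row $i$, gives $R=RS=S$. So this projection depends only on $I$ and $J$, and these projections form a magic unitary. This defines $w$ and $v$.

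The matrix $w$ is square, so the sizes agree. Summing $F$ over $I\times J$ gives $|I|R=|J|R$. Applied to a nonzero entry of $v$, this shows that the ranks agree. If $p\in A$, then $v_{AX}$ and $w_{px}$ are both sums of entries in the row $(A,p)$, which gives \eqref{eq:vw}. If $x\in X$, use the column $(X,x)$.
\end{proof}

\section{Matroids from polynomial systems}\label{sec:systems}

We now attach a matroid $M(\Sigma)$ to each system $\Sigma$ of polynomial equations. We first realize equalities of cross ratios by matroids, and then express polynomial equations by such equalities. The last subsection shows that the construction respects quantum isomorphisms.

\subsection{Networks of cross ratios}
Let $p_0,p_1,p_2,p_3\in\PP^1(B)$ be points that are distinct in every residue field. In an affine coordinate that places $p_0$ at infinity and $p_k$ at $x_k$, their cross ratio is
\[
\crr(p_0,p_1,p_2,p_3)=\frac{x_3-x_1}{x_2-x_1}.
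\]

\begin{definition}
A \emph{network} $\Gamma$ is a finite simple triangle-free graph with at least one edge, together with the following data. Each vertex $i$ has its own finite set $P_i$ of at least four \emph{marks}, three of which are named $\infty$, $0$, and $1$. Each edge $ij$ has ordered quadruples $(p_0,\ldots,p_3)$ and $(q_0,\ldots,q_3)$ of distinct marks from $P_i$ and $P_j$, respectively.

A \emph{solution} of $\Gamma$ over $B$ assigns a value $t_p\in B$ to each mark $p$ not named $\infty$. We require that marks named $0$ and $1$ get these values, that values at one vertex differ by units, and that the two quadruples of each edge have equal cross ratios. Denote the scheme of solutions by $\cS(\Gamma)$.
\end{definition}

The matroid $M(\Gamma)$ is simple of rank $3$. Its elements are the marks, together with three new elements $z_1,z_2,z_3$ for each edge. Its long lines are the sets $P_i$ and, for each edge, the seven triples
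\begin{equation}\label{eq:edge}
\{p_k,q_0,z_k\},\qquad \{q_k,p_0,z_k\}\qquad(k=1,2,3),\qquad \{z_1,z_2,z_3\}.
\end{equation}
Any two of these sets share at most one element because the graph is simple. The figure \eqref{eq:edge} is the classical construction of the cross axis of a projectivity between two lines.

\begin{proposition}\label{prop:network}
The scheme $\cR(M(\Gamma))$ is a stable extension of $\cS(\Gamma)$. The map to $\cS(\Gamma)$ records the positions of the marks on their lines.
\end{proposition}

\begin{proof}
Take a solution $t$ over $B$, vectors $\alpha_i,\beta_i\in B^3$ for each vertex, and a scalar $\lambda_e$ for each element, with $\lambda_e=1$ for marks named $1$. At each vertex $i$, and then on each edge, put
\begin{equation}\label{eq:param}
\xi_\infty=\lambda_\infty\beta_i,\qquad
\xi_p=\lambda_p(\alpha_i+t_p\beta_i),\qquad
\xi_{z_k}=\lambda_{z_k}(\xi_{p_k}\times\xi_{q_0})\times(\xi_{q_k}\times\xi_{p_0}).
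\end{equation}
The parameters range over $\cS(\Gamma)\times\A^m$ for some $m$. Let $U$ be the open subscheme on which every basis of $M(\Gamma)$ has unit determinant. We show that \eqref{eq:param} identifies $U$ with $\cR(M(\Gamma))$, and that $U$ maps onto $\cS(\Gamma)$.

\medskip
\noindent\textbf{Step 1: the identification.}
Consider a realization over $B$. At a vertex $i$, the vectors $\xi_0,\xi_\infty$ and a mark of another vertex form a basis of $B^3$. Every other mark of $i$ is a combination of $\xi_0$ and $\xi_\infty$ with unit coefficients. Writing $\xi_1=\alpha_i+\beta_i$ with $\alpha_i\in B\xi_0$ and $\beta_i\in B\xi_\infty$ determines $\alpha_i$ and $\beta_i$, and then all $\lambda_p$ and $t_p$ at $i$. The differences of the $t_p$ are units, since two marks of $i$ and a mark of another vertex form a basis.

On an edge, use $\xi_{p_0},\xi_{q_0},\xi_{p_1}$ as a basis of $B^3$. For $k\geq1$, the elements $p_k,q_k,z_k$ each form a basis with $p_0$ and $q_0$, so their third coordinates are units. Up to units we have
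\[
\xi_{p_k}=(x_k,0,1),\qquad \xi_{q_k}=(c,y_k,1),
\]
where $x_k$ and $y_k$ are affine coordinates on the two lines. The first six triples in \eqref{eq:edge} are dependent exactly when each $\xi_{z_k}$ is a unit multiple of $(x_k,y_k,1)$. Equivalently, $\xi_{z_k}$ has the form \eqref{eq:param} for a unique unit $\lambda_{z_k}$. The determinant of the last triple then vanishes exactly when
\[
(x_3-x_1)(y_2-y_1)=(x_2-x_1)(y_3-y_1),
\]
which is the equality of the two cross ratios. Hence every realization comes from a unique point of $U$. The same computation shows that every point of $U$ gives a realization.

\medskip
\noindent\textbf{Step 2: surjectivity.}
Fix a solution over an algebraically closed field $K$, and put all $\lambda_e=1$. The $\alpha_i,\beta_i$ range over an irreducible variety, so it suffices to make one basis at a time noncollinear. Varying $\alpha_i,\beta_i$ places the marks of $i$ on any line of $\PP^2$ by any projective parametrization. Define the \emph{support} of a mark of $i$ to be $\{i\}$, and that of an element $z_k$ on the edge $ij$ to be $\{i,j\}$.

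Suppose first that all three supports lie in one edge $ij$. Give the marks of $i$ and $j$ affine coordinates $x_p$ and $y_q$ with $p_0$ and $q_0$ at infinity. For general $a,c\in K$, place them on the two axes of the affine plane at $(a+x_p,0)$ and $(0,c+y_q)$. Then $z_k=(a+x_{p_k},c+y_{q_k})$. No mark is at the origin and no $z_k$ is on an axis, which settles the bases containing two marks of one vertex. The line through the $z_k$ is parallel to neither axis. Changing $c$ or $a$ moves its intersection with the first or second axis relative to the marks, so it contains no mark.

The remaining bases in this case are of the form $\{z_k,p,q\}$ with $p\in P_i$ and $q\in P_j$. If $p=p_0$ or $q=q_0$, such a triple is collinear only in the cases listed in \eqref{eq:edge}. Otherwise collinearity means
\[
(a+x_{p_k})(c+y_q)+(a+x_p)(c+y_{q_k})-(a+x_p)(c+y_q)=0.
\]
The coefficient of $ac$ is $1$, so this fails for general $a,c$.

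For the other bases, observe that an element with $i$ in its support can be moved to a general point of $\PP^2$ by changing only $\alpha_i,\beta_i$. This is clear for a mark. To move $z_k$ to a general point $\omega$, place $p_0$ on the line $q_k\omega$ and $p_k$ on the line $q_0\omega$; the roles of $i$ and $j$ are symmetric. It follows that two elements with different supports are generically distinct, and we have already seen this for equal supports.

Now suppose the three supports of a basis lie in no single edge. They do not all equal one vertex, since three marks of a vertex form a nonbasis. We claim that some vertex lies in exactly one support. If the supports cover two nonadjacent vertices, this is clear. If they cover at least three vertices, each at least twice, then they are the edges of a triangle, which is excluded. Changing the parameters at such a vertex moves one element off the line through the other two.
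\end{proof}

\subsection{The matroid of a system}\label{sec:gadget}
A \emph{system} $\Sigma$ consists of a finite set of variables and a finite nonempty family of equations. Each equation is a polynomial $f\in\Z[T_1,\ldots,T_k]$ together with a list $(y_1,\ldots,y_k)$ of distinct variables, its \emph{arguments}. Let $\cX(\Sigma)$ be the affine scheme over $\Z$ defined by the equations $f(y_1,\ldots,y_k)=0$.

A \emph{register} is a vertex with the four marks $\infty,0,1,*$. Its \emph{value} is $t_*=\crr(\infty,0,1,*)$, which can be any $t$ such that $t$ and $1-t$ are units. To \emph{link} two quadruples at different vertices means to add a new register and join it by an edge to each of them. This equates their cross ratios and imposes nothing else. Registers added in this way are used for no other purpose, so all graphs below are simple and bipartite. Unless another order is given, a register is linked through $(\infty,0,1,*)$.

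We can impose the following relations on registers with values $a,b,c$.
\begin{itemize}
\item For $a=b$, link the two registers.
\item For $a+b=1$, link the first register to the quadruple $(\infty,1,0,*)$ of the second.
\item For $ab=c$, add a vertex with marks $\infty,0,1,p,q$. Link $(\infty,0,1,p)$, $(\infty,0,p,q)$, and $(\infty,0,1,q)$ to the three registers, in this order.
\item For $a+b=c$, add registers with values $d,d'$, and impose $cd=a$, $cd'=b$, and $d+d'=1$.
\end{itemize}
In each case the new values are uniquely determined, and no further restriction on $a,b,c$ arises. Indeed, in the third case $t_p-t_q=a(1-b)$ is a unit, and in the fourth case $d=a/c$ and $d'=b/c$ are units.

For each polynomial $f$ we now fix a network, the \emph{gadget} of $f$. It has \emph{input} registers with values $\theta,X_1,\ldots,X_k$, and all its other vertices are called \emph{private}. Write
\[
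\theta f(X_1-\theta,\ldots,X_k-\theta)=m_1+\cdots+m_l-m_1'-\cdots-m_{l'}',
\]
where the $m_j$ and $m_j'$ are monomials of positive degree in $\theta,X_1,\ldots,X_k$, with repetitions allowed. Choose $D\geq2$ larger than all their degrees. The gadget first copies each input to a private register. From these copies it computes the monomials and $\theta^D$ by successive products. It then computes $\theta^D+m_1+\cdots+m_l$ by adding one monomial at a time, and separately computes $\theta^D+m_1'+\cdots+m_{l'}'$. Finally, it equates the two results. Using an auxiliary variable to keep all intermediate values monic is an idea taken from Cartwright \cite{Cartwright}.

The network $\Gamma(\Sigma)$ has one \emph{shared} register for the symbol $\theta$ and one for each variable. For each equation it has a copy of the gadget of its polynomial, whose inputs are the shared registers of $\theta$ and of the arguments. The \emph{private elements} of an equation are the marks of the private vertices and the elements $z_k$ on the edges of its gadget.

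We make one last extension, which is needed only in \S\ref{sec:undecidable}. Consider each two-element flat $\{x,y\}$ of $M(\Gamma(\Sigma))$ such that $x$ is private to an equation and $y$ is either private to the same equation or a mark of one of its inputs. Add an element on this line as in Lemma \ref{lem:join}, and declare it private to that equation. The resulting matroid is $M(\Sigma)$. It is simple of rank $3$, every element lies in a nonbasis, and it can be computed from $\Sigma$.

\begin{theorem}\label{thm:mnev}
The scheme $\cR(M(\Sigma))$ is a stable extension of $\cX(\Sigma)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:join} and Proposition \ref{prop:network}, it suffices to show that $\cS(\Gamma(\Sigma))$ is a stable extension of $\cX(\Sigma)$. A solution is determined by the values of the shared registers. Write $\theta$ for the value of the first and $y+\theta$ for the value of the register of $y$. Each of these values, each monomial, and each partial sum is then a monic polynomial $h$ of positive degree in $\theta$, whose coefficients are polynomials in the variables.

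A solution exists precisely when all $h$ and $h-1$ are units and $\theta f(y_1,\ldots,y_k)=0$ for each equation. Since $\theta$ is a unit, $\cS(\Gamma(\Sigma))$ is the open subscheme of $\cX(\Sigma)\times\A^1$ on which one monic polynomial in $\theta$ is invertible. A monic polynomial is nonzero over every residue field, so this subscheme maps onto $\cX(\Sigma)$.
\end{proof}

\subsection{Quantum isomorphisms of systems}
The \emph{blocks} of $\Sigma$ are the symbol $\theta$, the variables, and the equations. The block $\theta$ has a \emph{type} of its own, all variables have one common type, and the type of an equation is its polynomial.

\begin{definition}
A \emph{quantum isomorphism} from $\Sigma$ to $\Sigma'$ is a magic unitary $U$ indexed by their blocks, with the following properties. If $c$ and $c'$ have different types, then $U_{cc'}=0$. If $c$ and $c'$ are equations of the same type with arguments $(y_j)$ and $(y_j')$, then $U_{cc'}\leq U_{y_jy_j'}$ for every $j$.
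\end{definition}

\begin{proposition}\label{prop:functor}
A quantum isomorphism from $\Sigma$ to $\Sigma'$ gives one from $M(\Sigma)$ to $M(\Sigma')$ with entries in the same algebra.
\end{proposition}

\begin{proof}
Assign the marks of a shared register, and the triples among them, to the corresponding block. Assign the private elements of an equation, and the nonbases containing any of them, to that equation. Every element and every nonbasis is assigned to exactly one block. A nonbasis assigned to an equation consists of its private elements and marks of its inputs.

The pointed nonbases can thus be labeled by pairs $(c,\mu)$, where $c$ is a block and $\mu$ ranges over a set depending only on the type of $c$. The chosen element of $(c,\mu)$ is assigned to a block $c_\mu$. This block is $c$ itself, or $\theta$, or the $j$th argument of $c$. Which of these cases occurs, and the position of the element within $c_\mu$, depend only on $\mu$. Since $U_{\theta\theta}=1$, we have
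\begin{equation}\label{eq:blocks}
U_{cc'}\leq U_{c_\mu c'_\mu}
\end{equation}
for blocks $c,c'$ of the same type.

Put $F_{(c,\mu),(c',\mu)}=U_{cc'}$ for such blocks, and let all other entries be zero. This is a magic unitary. Suppose $F_{(c,\mu),(c',\mu)}F_{(d,\nu),(d',\nu)}\neq0$. Then $U_{cc'}U_{dd'}\neq0$, so $c=d$ if and only if $c'=d'$. Hence the two nonbases of $M(\Sigma)$ coincide if and only if those of $M(\Sigma')$ do. By \eqref{eq:blocks} we also have $U_{c_\mu c'_\mu}U_{d_\nu d'_\nu}\neq0$, so $c_\mu=d_\nu$ if and only if $c'_\mu=d'_\nu$. Hence the same holds for the chosen elements, and \eqref{eq:qiso} is satisfied.
\end{proof}

\section{Quantum isomorphic matroids with prescribed realization spaces}

This section proves Theorem \ref{thm:A}. We use linear systems over $\F_2$ to produce quantum isomorphic polynomial systems, and then arrange that the twist selects which scheme is cut out.

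\subsection{Polynomial systems and binary constraint systems}\label{sec:twist}
Let $\cV$ be a finite set and $\cE$ a finite family of nonempty subsets of $\cV$. A vector $s\in\F_2^{\cE}$ defines the linear equations $\sum_{a\in H}\tau_a=s_H$ for $H\in\cE$. An \emph{operator solution} for $s$ is a family of self-adjoint unitaries $(O_a)_{a\in\cV}$ in a $C^*$-algebra with a faithful tracial state, such that for each $H\in\cE$ the $O_a$ with $a\in H$ commute and have product $(-1)^{s_H}$.

\begin{example}\label{ex:square}
In the Mermin--Peres magic square \cite{Mermin}, the set $\cV$ is a $3\times3$ grid and $\cE$ consists of its rows and columns. In terms of the Pauli matrices, the array
\[
\begin{array}{ccc}
\sigma_x\otimes1&1\otimes\sigma_x&\sigma_x\otimes\sigma_x\\
1\otimes\sigma_z&\sigma_z\otimes1&\sigma_z\otimes\sigma_z\\
\sigma_x\otimes\sigma_z&\sigma_z\otimes\sigma_x&\sigma_y\otimes\sigma_y
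\end{array}
\]
is an operator solution for the vector $s$ that is $1$ on the last column and $0$ elsewhere.
\end{example}

Define $t\oplus t'=t+t'-2tt'$. The identity $1-2(t\oplus t')=(1-2t)(1-2t')$ over $\Z$ shows that $\oplus$ is commutative and associative. On $\{0,1\}$ it is addition modulo $2$, and $t\oplus1=1-t$.

Fix a list $\mathbf z$ of variables, some equations in $\mathbf z$, a polynomial $g$ in two variables, and a polynomial $h_H(\mathbf z)$ for each $H\in\cE$. For $s\in\F_2^{\cE}$, let $\Sigma(s)$ be the system with variables $\mathbf z$ and $y_{a,\tau},\bar y_{a,\tau}$ for $a\in\cV$ and $\tau\in\F_2$, and with the following equations:
\begin{enumerate}
\item[(i)] the fixed equations in $\mathbf z$;
\item[(ii)] $y_{a,\tau}+y_{a,\tau+1}=1$ and $g(y_{a,\tau},\bar y_{a,\tau})=0$, for each $a\in\cV$ and $\tau\in\F_2$;
\item[(iii)] $\bigoplus_{a\in H}y_{a,\tau_a}=h_H(\mathbf z)$, for each $H\in\cE$ and each $\tau\in\F_2^H$ with $\sum_a\tau_a=s_H$.
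\end{enumerate}
In (ii) the arguments are ordered as written, and in (iii) according to a fixed order on $\cV$. The proof of the next lemma follows the strategies in \cite{AMR} and \cite[Thm.~4.4]{CSW}.

\begin{lemma}\label{lem:twist}
An operator solution for $s+s'$ gives a quantum isomorphism from $M(\Sigma(s))$ to $M(\Sigma(s'))$ with entries in the same algebra.
\end{lemma}

\begin{proof}
Put $P_{a,\kappa}=\frac12(1+(-1)^\kappa O_a)$ for $\kappa\in\F_2$. Let $U$ be the identity matrix on $\theta$, on $\mathbf z$, and on the equations (i). Consider a variable $y_{a,\tau}$, a variable $\bar y_{a,\tau}$, or an equation in (ii). The entry between it and the corresponding block with index $(a,\tau')$ is defined to be $P_{a,\tau+\tau'}$. The entry between the equations $(H,\tau)$ of $\Sigma(s)$ and $(H,\tau')$ of $\Sigma(s')$ is defined to be $\prod_{a\in H}P_{a,\tau_a+\tau'_a}$. All other entries are zero.

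The projections $\prod_{a\in H}P_{a,\kappa_a}$ for $\kappa\in\F_2^H$ sum to $1$, and they vanish unless $\sum_a\kappa_a=s_H+s'_H$. So $U$ is a magic unitary. The entry for two equations lies below the entries for their corresponding arguments, so Proposition \ref{prop:functor} applies.
\end{proof}

\subsection{The universality theorem}

\begin{theorem}\label{thm:universality}
Let $X_1,\ldots,X_k$ be affine schemes of finite type over $\Z$. There are simple matroids $M_1,\ldots,M_k$ of rank $3$ such that $\cR(M_i)$ is a stable extension of $X_i$, and such that any two of them admit a quantum isomorphism by $4\times4$ matrices.
\end{theorem}

We use the scheme $G=\Spec\Z[t,(1-2t)^{-1}]$. It is a commutative group under $\oplus$, with identity $0$ and with $t/(2t-1)$ inverse to $t$. This is the group that unifies Kummer and Artin--Schreier theory at the prime $2$ \cite{Waterhouse}. Its fibers are connected, and it contains the element $1$ of order two in every characteristic.

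\begin{proof}[Proof of Theorem \ref{thm:universality}]
Present $X_j$ by polynomials $f_{jl}$ in a list of variables $\mathbf x_j$, using disjoint lists for different $j$. Let $(\cV,\cE)$ be the disjoint union of $k$ magic squares, and let $H_j$ be the last column of the $j$th square. Let $\mathbf z$ consist of all the $\mathbf x_j$ and new variables $\varepsilon_1,\ldots,\varepsilon_k$. For the equations (i) take
\begin{equation}\label{eq:select}
\varepsilon_jf_{jl}(\mathbf x_j)=0,\qquad (1-\varepsilon_j)x=0\quad\text{for each $x$ in $\mathbf x_j$}.
\end{equation}
Put $g(y,\bar y)=(1-2y)\bar y-1$. Put $h_{H_j}=\varepsilon_j$, and $h_H=0$ for all other $H$. Let $s^i$ be the indicator vector of $H_i$, and define $M_i=M(\Sigma(s^i))$.

For $i\neq j$, use the matrices of Example \ref{ex:square} on squares $i$ and $j$, and the identity matrix on all other squares. This is an operator solution for $s^i+s^j$, because no equation meets two squares. Lemma \ref{lem:twist} gives the required quantum isomorphism.

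It remains to compute $\cX(\Sigma(s^i))$ over an arbitrary ring $B$. The equations (ii) say that $t_a=y_{a,0}$ lies in $G(B)$ and that $y_{a,\tau}=t_a\oplus\tau$. They determine the $\bar y_{a,\tau}$ uniquely. For a given $H$, all the equations (iii) then reduce to
\[
s^i_H\oplus\bigoplus_{a\in H}t_a=h_H.
\]
In the $j$th square, the three rows and the first two columns must therefore have sum $0$ in $G(B)$. The four entries in the upper left corner are free, and they determine the other five. Adding all nine entries by rows and by columns shows that the last column also has sum $0$. So its equation says that $\varepsilon_j=1$ if $j=i$, and $\varepsilon_j=0$ otherwise.

The equations \eqref{eq:select} now say that $\mathbf x_i\in X_i(B)$ and that $\mathbf x_j=0$ for $j\neq i$. Thus
\[
\cX(\Sigma(s^i))\cong X_i\times G^{4k},
\]
which is a stable extension of $X_i$. Theorem \ref{thm:mnev} completes the proof.
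\end{proof}

\begin{example}\label{ex:pairs}
For $X_1=\Spec\Z$ and $X_2=\emptyset$, the matroid $M_1$ is realizable over every infinite field and $M_2$ is realizable over no field. For $X_1=\Spec\F_2$ and $X_2=\Spec\Z[1/2]$, the characteristic sets of $M_1$ and $M_2$ are complementary. For $X_1=\Spec\Z$ and $X_2=\Spec\Z[x]/(x^2)$, both matroids are realizable over $\Q$, but $\cR(M_1)$ is smooth and $\cR(M_2)$ is nowhere reduced.
\end{example}

\section{Realizability up to quantum isomorphism}\label{sec:undecidable}

We now reverse the construction and recover an operator solution from a quantum isomorphism to any realizable matroid.

We use the following known result: \emph{no algorithm decides whether a given triple $(\cV,\cE,s)$ has an operator solution}. Slofstra \cite{Slofstra} proved that the existence of a perfect commuting-operator strategy for a binary linear system game is undecidable. By \cite{CLS}, such a strategy exists if and only if the system has a solution by operators on a Hilbert space, if and only if the central involution $J$ of its solution group is nontrivial. In that case the part of the regular representation on which $J=-1$ gives a solution in an algebra with a faithful tracial state.

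In this section, $\Sigma(s)$ is the system of \S\ref{sec:twist} with $\mathbf z$ empty, $g(y,\bar y)=y^2-y$, and $h_H=0$ for all $H$.

\begin{theorem}\label{thm:undecidable}
The following are equivalent.
\begin{enumerate}
\item There is an operator solution for $s$.
\item $M(\Sigma(s))$ is quantum isomorphic to a matroid that is realizable over every infinite field.
\item $M(\Sigma(s))$ is quantum isomorphic to a matroid that is realizable over some field.
\end{enumerate}
In particular, Theorem \ref{thm:B} holds.
\end{theorem}

We need a lemma saying that a quantum isomorphism is classical on a set of pairwise collinear elements.

\begin{lemma}\label{lem:commute}
Let $F$ be a quantum isomorphism between matroids $M$ and $N$ of rank $3$. Suppose that any two elements of $Z\subseteq E(M)$ lie in a common nonbasis. Then the $w_{px}$ with $p\in Z$ commute, so the projections
\[
\Pi_\varphi=\prod_{p\in Z}w_{p\varphi(p)},\qquad \varphi\colon Z\to E(N),
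\]
are orthogonal and sum to $1$. If $\Pi_\varphi\neq0$, then $\varphi$ is injective, and a triple in $Z$ is a nonbasis if and only if its image is.
\end{lemma}

\begin{proof}
Recall that the entries of a $3\times3$ magic unitary $u$ commute. Indeed, $u_{11}u_{22}u_{12}=0$ and $u_{11}u_{22}u_{13}=u_{11}(1-u_{21}-u_{23})u_{13}=0$, so $u_{11}u_{22}=u_{11}u_{22}u_{11}$ is self-adjoint.

Let $A$ be a nonbasis of $M$. By \eqref{eq:vw}, each $v_{AX}$ commutes with the $w_{px}$ for $p\in A$. The products $v_{AX}w_{px}$ vanish for $x\notin X$, and for $x\in X$ they form a $3\times3$ magic unitary with unit $v_{AX}$ unless $v_{AX}=0$. Summing over $X$ shows that the $w_{px}$ with $p\in A$ commute. This proves the first assertion.

Suppose $\Pi_\varphi\neq0$. Orthogonality in the columns of $w$ makes $\varphi$ injective. For a triple $A\subseteq Z$, the product $\Pi=\prod_{p\in A}w_{p\varphi(p)}$ is nonzero. If $A$ is a nonbasis, then $v_{AX}\Pi\neq0$ for some nonbasis $X$, and \eqref{eq:vw} forces $X=\varphi(A)$. If $\varphi(A)$ is a nonbasis, then $v_{A'\varphi(A)}\Pi\neq0$ for some nonbasis $A'$, and \eqref{eq:vw} forces $A'=A$.
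\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
The system $\Sigma(0)$ has the integral solution $y_{a,\tau}=\tau$, $\bar y_{a,\tau}=0$. So $M(\Sigma(0))$ is realizable over every infinite field by Theorem \ref{thm:mnev}, and (1) implies (2) by Lemma \ref{lem:twist}. Clearly (2) implies (3).

Assume (3). Fix a quantum isomorphism from $M=M(\Sigma(s))$ to $N$ in an algebra with a faithful tracial state, and fix a realization of $N$ over a field $K$. Lemma \ref{lem:commute} applies to the four marks of any register $\rho$. For $t\in K$, let $Q_{\rho,t}$ be the sum of those $\Pi_\varphi$ for which $\varphi$ sends the four marks to distinct collinear points with cross ratio $t$.

Take an equation with polynomial $f$, and one of its input registers $\rho$. Let $\Gamma'$ be the network induced on $\rho$ and the private vertices of this equation, and let $Z=E(M(\Gamma'))$. Then $M|Z=M(\Gamma')$. By the last extension in \S\ref{sec:gadget}, any two elements of $Z$ lie in a common nonbasis of $M$. By Lemma \ref{lem:commute}, every $\varphi\colon Z\to E(N)$ with $\Pi_\varphi\neq0$ gives a realization of $M(\Gamma')$ over $K$, and hence a solution of $\Gamma'$. For each register $\rho'$ of $\Gamma'$, the projection $Q_{\rho',t}$ is the sum of those $\Pi_\varphi$ whose solution gives $\rho'$ the value $t$.

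It follows that the $Q_{\rho,t}$ sum to $1$, and that they equal the corresponding projections for the private copy of $\rho$. This holds for each input of the equation, and all the private copies lie in $Z$. So the projections of all the inputs commute, and their joint values $(\theta,X_1,\ldots,X_k)$ satisfy $f(X_1-\theta,\ldots,X_k-\theta)=0$.

For each variable $y$ and each $b\in K$, put
\[
R_{y,b}=\sum_{t\in K}Q_{\theta,t}\,Q_{y,t+b},
\]
where we name the shared registers by their blocks. For fixed $y$, only finitely many of these projections are nonzero, and they sum to $1$. For the arguments $y_1,\ldots,y_k$ of an equation they commute, and $\prod_jR_{y_j,b_j}\neq0$ implies $f(b_1,\ldots,b_k)=0$.

The equations (ii) now show that $R_{y_{a,\tau},b}=0$ for $b\notin\{0,1\}$, and that $R_{y_{a,1},b}=R_{y_{a,0},1-b}$. Thus $O_a=R_{y_{a,0},0}-R_{y_{a,0},1}$ is a self-adjoint unitary, and
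\[
R_{y_{a,\tau},0}-R_{y_{a,\tau},1}=(-1)^\tau O_a.
\]
Given $H$, choose $\tau\in\F_2^H$ with sum $s_H$. The corresponding equation (iii) shows that the $O_a$ with $a\in H$ commute and that $\prod_{a\in H}(-1)^{\tau_a}O_a=1$. So the $O_a$ form an operator solution for $s$, which proves (1).
\end{proof}

\section{Invariants of quantum isomorphic matroids}\label{sec:invariants}

In this section, $M$ and $N$ are quantum isomorphic matroids of arbitrary rank $r$ on $n$ elements. Since $M$ has both a basis and a nonbasis, $n\geq r+1$. We first compare truncations and hyperplanes, and then deduce Theorems \ref{thm:C} and \ref{thm:D}.

\subsection{Truncations and hyperplanes}

\begin{theorem}\label{thm:truncation}
The truncations of $M$ and $N$ are isomorphic, and there is a bijection $H\mapsto H'$ from the hyperplanes of $M$ to those of $N$ such that $M|H\cong N|H'$.
\end{theorem}

Fix a quantum isomorphism $F$. By passing to an irreducible representation of the $C^*$-algebra it generates, we may assume that its entries act irreducibly on a Hilbert space. For a vector $\xi$ in that space, put
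\[
\supp\xi=\{(p,x)\in E(M)\times E(N): w_{px}\xi\neq0\}.
\]
For arbitrary subsets $A\subseteq E(M)$ and $X\subseteq E(N)$, let $e(A,X)$ be the projection onto the space of all $\xi$ such that
\[
p\in A\Longleftrightarrow x\in X\qquad\text{for every }(p,x)\in\supp\xi.
\]
This space is the common kernel of some of the $w_{px}$. One may think of it as the set of states on which $A$ is sent to $X$.

\begin{lemma}\label{lem:e}
We have the following.
\begin{enumerate}
\item For fixed $A$ the projections $e(A,X)$ are mutually orthogonal, and likewise for fixed $X$.
\item If $A$ and $X$ are nonbases, then $e(A,X)=v_{AX}$.
\item For each $\xi\neq0$ there is a bijection $\sigma\colon E(M)\to E(N)$ whose graph lies in $\supp\xi$. If $\xi$ is in the range of $e(A,X)$, then $\sigma(A)=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the range of $e(A,X)$, the projection $\sum_{p\in A}w_{px}$ acts as $1$ if $x\in X$ and as $0$ otherwise. This and the symmetric statement give (1). By \eqref{eq:vw} we have $v_{AX}\leq e(A,X)$. Since $\sum_Xv_{AX}=1$, statement (2) follows from (1). For a unit vector $\xi$, the matrix $(\|w_{px}\xi\|^2)$ is doubly stochastic, so Birkhoff's theorem gives (3).
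\end{proof}

For an $(r-1)$-element set $D$ in either matroid, let $D^+$ be the set of $p\notin D$ such that $D+p$ is a nonbasis. Then $D$ is dependent if and only if $|D^+|=n-r+1$. If $D$ is independent, then $D\cup D^+$ is the hyperplane it spans.

\begin{lemma}\label{lem:shadow}
Let $D\subseteq E(M)$ and $Y\subseteq E(N)$ have $r-1$ elements. For each $p\in D^+$,
\begin{equation}\label{eq:shadow}
e(D,Y)=\sum_{x\in Y^+}F_{(D+p,p),(Y+x,x)}.
\end{equation}
The same holds with the roles of $M$ and $N$ exchanged. In particular, $\sum_Ye(D,Y)=1$ if $D^+\neq\emptyset$, and $e(D,Y)\neq0$ implies $|D^+|=|Y^+|$.
\end{lemma}

\begin{proof}
The entry $F_{(D+p,p),(X,x)}$ lies below both $v_{D+p,X}$ and $w_{px}$. For a vector in its range, every pair $(p',x')$ in the support satisfies $p'\in D+p\Leftrightarrow x'\in X$ and $p'=p\Leftrightarrow x'=x$. So this entry lies below $e(D,X-x)$. The entries in the row $(D+p,p)$ sum to $1$, and the $e(D,Y)$ are mutually orthogonal, which gives \eqref{eq:shadow}. Summing $F_{(D+p,p),(Y+x,x)}$ over $D^+\times Y^+$ in two ways gives $|D^+|e(D,Y)=|Y^+|e(D,Y)$.
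\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:central}
There is a bijection $\beta$ from the dependent $(r-1)$-element sets of $M$ to those of $N$ such that $e(D,\beta(D))=1$ for every $D$.
\end{lemma}

\begin{proof}
Let $D$ be dependent of size $r-1$, and let $Y$ have size $r-1$. We claim that $e(D,Y)$ commutes with every $w_{px}$. If $p\notin D$, then $p\in D^+$. Both projections are then sums of entries in the row $(D+p,p)$, so they commute.

Suppose $p\in D$. As $n\geq r+1$, there are two distinct nonbases $A$ and $A'$ containing $D$. By Lemma \ref{lem:vw} and \eqref{eq:shadow},
\[
Z_A:=\sum_{y\in Y^+}v_{A,Y+y}
=\sum_{a\in A}\sum_{y\in Y^+}F_{(A,a),(Y+y,y)}
=\sum_{a\in A}e(A-a,Y),
\]
and similarly for $A'$. The only $(r-1)$-element set contained in both $A$ and $A'$ is $D$. Lemma \ref{lem:e}(1) therefore gives $Z_AZ_{A'}=e(D,Y)$. Both factors commute with $w_{px}$ by \eqref{eq:vw}, since $p\in A\cap A'$. This proves the claim.

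A projection commuting with all $w_{px}$ preserves their common kernels, so it commutes with every $v_{AX}=e(A,X)$. By \eqref{eq:vw} it commutes with all entries of $F$. Irreducibility now gives $e(D,Y)\in\{0,1\}$. By Lemma \ref{lem:shadow}, exactly one $Y$ has $e(D,Y)=1$, and this $Y$ is dependent. Exchanging $M$ and $N$ shows that $D\mapsto Y$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
For any $\xi\neq0$, the bijection $\sigma$ of Lemma \ref{lem:e}(3) satisfies $\sigma(D)=\beta(D)$ for all dependent $(r-1)$-element sets $D$. Hence every such $\sigma$ is an isomorphism of the truncations.

Call a hyperplane \emph{large} if it has at least $r$ elements. Let $H$ be a large hyperplane of $M$, and choose a basis $D$ of $M|H$. Then $D^+=H\setminus D$, so $0<|D^+|<n-r+1$. Suppose $e(D,Y)\neq0$. By Lemma \ref{lem:shadow}, the set $Y$ is independent and $H'=Y\cup Y^+$ is a large hyperplane of $N$.

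Let $(p,x)$ lie in the support of a vector in the range of $e(D,Y)$. Then $p\in D\Leftrightarrow x\in Y$. If $p\in D^+$, then multiplying \eqref{eq:shadow} by $w_{px}$ shows that $x\in Y^+$, and the converse follows by symmetry. Thus $e(D,Y)\leq e(H,H')$. Summing over $Y$, and then exchanging $M$ and $N$, we find that the $e(H,H')$ form a magic unitary indexed by the large hyperplanes.

Applying a vector state and Birkhoff's theorem gives a bijection $H\mapsto H'$ of the large hyperplanes with $e(H,H')\neq0$. A nonzero vector in the range of $e(H,H')$ gives an isomorphism $\sigma$ of the truncations with $\sigma(H)=H'$. A matroid and its truncation have the same restriction to a hyperplane, so $M|H\cong N|H'$.

The remaining hyperplanes are independent sets of size $r-1$. Each independent $(r-1)$-element set is a basis of exactly one hyperplane. The two matroids have equally many such sets, and equally many of them lie in large hyperplanes. Hence they have equally many remaining hyperplanes, and we match these arbitrarily.
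\end{proof}

\subsection{Valuative invariants}
An isomorphism invariant of matroids with values in a $\Q$-vector space is \emph{valuative} if it satisfies inclusion--exclusion over subdivisions of base polytopes into base polytopes. Each ordering of $E(M)$ gives a word in $\{0,1\}^n$, whose $i$th letter is the increase in rank caused by the $i$th element. Derksen's invariant $\cG(M)$ records how many orderings give each word \cite{Derksen}. Derksen and Fink \cite{DerksenFink} proved that every valuative invariant is a linear function of $\cG$.

\begin{theorem}\label{thm:valuative}
We have $\cG(M)=\cG(N)$. Hence $M$ and $N$ agree on every valuative invariant, and in particular they have the same Tutte polynomial.
\end{theorem}

\begin{proof}
Bonin and Kung \cite{BoninKung} showed that $\cG$ is determined by the size of the ground set and the restrictions to hyperplanes. We recall the short argument. Fix a word with $r$ ones, the last in position $k+1$. In an ordering that gives this word, the first $k$ elements span a hyperplane $H$, the next element lies outside $H$, and the rest are arbitrary. The number of these orderings is
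\[
\sum_Hc(M|H)\,(n-|H|)\,(n-k-1)!,
\]
where $c(M|H)$ counts the sequences of $k$ distinct elements of $H$ that give the first $k$ letters. By Theorem \ref{thm:truncation}, this sum is the same for $N$.
\end{proof}

\subsection{Matroids over finite fields}
The preceding results force a matroid with a nonisomorphic quantum partner to be close to paving. Over a fixed finite field, this bounds the rank.

\begin{theorem}\label{thm:finite}
Suppose $M$ and $N$ are quantum isomorphic but not isomorphic. Then $n\geq r+3$, and there is an element $p$ such that every circuit of $M$ avoiding $p$ has at least $r-1$ elements. If $M$ is realizable over $\F_q$, then $r\leq3q+1$.
\end{theorem}

\begin{proof}
The Tutte polynomial of a matroid gives the number of subsets of each size and rank. From these one recovers the number of loops and the sums $\sum_i\binom{a_i}{k}$ for all $k\geq1$, where the $a_i$ are the sizes of the parallel classes. So it determines a matroid of rank at most $2$ up to isomorphism. By Theorem \ref{thm:valuative}, the duals of $M$ and $N$ have the same Tutte polynomial. As they are not isomorphic, $n-r\geq3$.

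If every column of $w$ had only one nonzero entry, then $w$ would be the matrix of a bijection, and this bijection would be an isomorphism by Lemma \ref{lem:e}(2). So there are $p\neq p'$ and $x$ with $w_{px}\neq0$ and $w_{p'x}\neq0$. By Lemma \ref{lem:central}, the elements $p$ and $p'$ lie in exactly the same dependent $(r-1)$-element sets. Suppose a circuit $C$ avoids $p$ and has at most $r-2$ elements. Then $C\cup\{p'\}$ extends to a dependent $(r-1)$-element set avoiding $p$, which is a contradiction.

Now realize $M$ over $\F_q$, and choose $r+2$ elements other than $p$. The linear relations among their vectors include a two-dimensional space. Each of the $q^2-1$ nonzero relations in this space involves at least $r-1$ elements, and each element is involved in at most $q^2-q$ of them. Hence
\[
(q^2-1)(r-1)\leq(q^2-q)(r+2),
\]
which simplifies to $r\leq3q+1$.
\end{proof}

\begin{remark}
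For each $q$, it follows that only finitely many simple matroids realizable over $\F_q$ are quantum isomorphic to a nonisomorphic matroid. Such exceptions exist for all large $q$. Indeed, for the first matroid $M_1$ of Example \ref{ex:pairs}, the scheme $\cR(M_1)$ is an open subscheme of $\A^m_{\Z}$ that meets every fiber over $\Spec\Z$, so it has points over all sufficiently large finite fields.
\end{remark}

\end{document}
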